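# Exact moduli of continuity and Kesten's two laws for the local time of multifractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boufoussi, Dozzi and Guerbaz bounded from above the local and uniform moduli of continuity of the local time of multifractional Brownian motion, at one level and with unspecified constants. We determine both moduli exactly, for the maximum over all levels and under weaker assumptions on the Hurst function. Our pointwise assumption cannot be relaxed from $o$ to $O$. We also find the lower tail and the liminf law of the maximum local time. These change form at Hurst index $1/2$, above which a triple logarithm appears.

## 1. Introduction and results

Let $W$ be a two-sided Brownian motion. For $a\in(0,1)$ and $s\ge0$ put
$$X_a(s)=\int_{\mathbb R}\frac{(s-u)_+^{a-1/2}-(-u)_+^{a-1/2}}{\Gamma(a+1/2)}\,dW(u),\qquad R_a(s)=\int_0^s\frac{(s-u)^{a-1/2}}{\Gamma(a+1/2)}\,dW(u).$$
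Thus $X_a$ is a fractional Brownian motion (fBm). Given a Borel function $H:[0,\infty)\to[\mu,\nu]\subset(0,1)$, multifractional Brownian motion is $B(s)=X_{H(s)}(s)$.

Write $L_Y(I,x)$ for the local time of a process $Y$ on the interval $I$ at level $x$, and $L_Y^*(I)=\sup_xL_Y(I,x)$. We omit $I$ when $I=[0,1]$. Put $\ell(h)=\log\log(1/h)$.

### Previous results

The main theorem of Boufoussi, Dozzi and Guerbaz [4, Theorem 3.2] assumes

$(\mathcal H_\beta)$: $H$ is $\beta$-Hölder continuous and $\sup H<\beta$.

It states that for fixed $t$, and for $x$ fixed or $x=B(t)$,
$$\limsup_{h\downarrow0}\frac{L_B([t,t+h],x)}{h^{1-H(t)}\ell(h)^{H(t)}}\le C\quad\text{a.s.}$$
Their Theorem 3.4 is a uniform bound at a fixed level, with the global exponent $\sup_{[0,1]}H$.

Upper bounds of this kind, including bounds for $L^*$, are known for strongly locally nondeterministic fields [15, 10] and for multifractional fields with regular Hurst function [12, 1]. The constants are not identified there.

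For fBm at a fixed level, Baraka, Mountford and Xiao [2, 3] proved small-time laws of the iterated logarithm. Chen, Li, Rosiński and Shao [5] proved the large-time law at level $0$. They also proved the following [5, Theorems 2.1 and 2.2]: there is $\kappa(a)\in(0,\infty)$ such that, for both $Y=X_a$ and $Y=R_a$,
$$\lim_{y\to\infty}y^{-1/a}\log P\big(L_Y(0)\ge y\big)=-\kappa(a)^{-1/a}.\tag{1}$$
For example, $\kappa(1/2)=\sqrt2$.

For Brownian motion, exact laws for $L^*$ are due to Kesten [8], Perkins [14], and Csáki and Földes [6]. In particular, by [6],
$$\lim_{v\to\infty}v^{-2}\log P(L_W^*\le1/v)=-2j_0^2,\tag{2}$$
where $j_0$ is the first positive zero of the Bessel function $J_0$.

### New results

**Theorem 1 (local modulus).** For every Borel $H$, the process $B$ has a jointly continuous local time. Fix $t\ge0$ and let $a=H(t)$.

(i) If $H(t+h)\le a+o(1/\log(1/h))$ as $h\downarrow0$, then
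$$\limsup_{h\downarrow0}\frac{L_B^*([t,t+h])}{h^{1-a}\ell(h)^a}\le\kappa(a)\quad\text{a.s.}$$

(ii) If $H(t+h)-a=o\big((h/\ell(h))^a\big)$, then almost surely
$$\limsup_{h\downarrow0}\frac{L_B^*([t,t+h])}{h^{1-a}\ell(h)^a}=\limsup_{h\downarrow0}\frac{L_B([t,t+h],B(t))}{h^{1-a}\ell(h)^a}=\kappa(a).$$

(iii) For every $t>0$ and $a\in(0,1)$ there is a continuous $H$ with $H(t+h)-a=O\big((h/\ell(h))^a\big)$ for which both limsups are smaller than $\kappa(a)$ with positive probability.

For the next theorem, let $J\subset[0,\infty)$ be a compact interval of positive length. Suprema over $t$ are taken over $[t,t+h]\subset J$. Put
$$\Psi(a,h)=\kappa(a)h^{1-a}\big(\log(1/h)\big)^a,\qquad \bar H(t,h)=\sup\{H(s):s\in J,\ |s-t|\le2h\}.$$

**Theorem 2 (uniform modulus).** (i) For every Borel $H$,
$$\limsup_{h\downarrow0}\sup_t\frac{L_B^*([t,t+h])}{\Psi(\bar H(t,h),h)}\le1\quad\text{a.s.}$$

(ii) If $H(t+h)-H(t)=o\big((h/\log(1/h))^{H(t)}\big)$ uniformly on $J$, then almost surely
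$$\lim_{h\downarrow0}\sup_t\frac{L_B^*([t,t+h])}{\Psi(H(t),h)}=\lim_{h\downarrow0}\sup_t\frac{L_B([t,t+h],B(t))}{\Psi(H(t),h)}=1.$$

Let $|f|_G$ denote the Cameron–Martin norm of $f$ for a Gaussian process $G$ on $[0,1]$. Let $F$ be the set of $f\in C[0,1]$ whose occupation measure is bounded by Lebesgue measure. Define
$$\Lambda(a)=\tfrac12\inf_{f\in F}|f|_{X_a}^2\quad(a<\tfrac12),\qquad\Lambda(\tfrac12)=2j_0^2.$$

**Theorem 3 (lower tail).** As $v\to\infty$:

(i) if $a<1/2$, then $0<\Lambda(a)<\infty$ and $-\log P(L^*_{X_a}\le1/v)\sim\Lambda(a)v^2$;

(ii) if $a>1/2$, then $-\log P(L^*_{X_a}\le1/v)\asymp v^2(\log v)^{2a+1}$.

**Theorem 4 (liminf law).** Fix $t\ge0$, let $a=H(t)$, and suppose that $H(t+h)-a=O\big(h^a(\log(1/h))^{-\beta}\big)$ for some $\beta>0$. Put
$$\psi(h)=\begin{cases}\ell(h)^{-1/2},&a\le1/2,\\ \ell(h)^{-1/2}(\log\ell(h))^{a+1/2},&a>1/2.\end{cases}$$
There is $\lambda(a)\in(0,\infty)$, depending only on $a$, such that
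$$\liminf_{h\downarrow0}\frac{L_B^*([t,t+h])}{h^{1-a}\psi(h)}=\lambda(a)\quad\text{a.s.}$$
For $a\le1/2$, $\lambda(a)=\sqrt{\Lambda(a)}$.

Condition $(\mathcal H_\beta)$ implies all the hypotheses above, so Theorems 1 and 2 contain Theorems 3.2 and 3.4 of [4]. To my knowledge, the exact laws for $L^*$ and Theorem 3 are new even for fBm with $a\ne1/2$. The value of $\lambda(a)$ for $a>1/2$ is not determined here.

## 2. Standard facts

Throughout, $\|\cdot\|$ is the supremum norm on $[0,1]$, and $c,C$ are positive constants that may change. See [11] for the general Gaussian theory.

**(G1)** The fields $X_a(s)$ and $\partial_aX_a(s)$ have jointly continuous versions, by Kolmogorov's criterion. The variable
$$\Theta_T=\sup_{s\le T,\ a\in[\mu,\nu]}\big(|X_a(s)|+|\partial_aX_a(s)|\big)$$
has all moments. As a field in $(a,s)$,
$$Z^a_{t,h}(s)=h^{-a}\big(X_a(t+hs)-X_a(t)\big)$$
has the same law as $X_a(s)$.

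**(G2)** By [13], $P(\|X_a\|\le r)\ge\exp(-Cr^{-1/a})$ for $0<r\le1$. By Anderson's inequality, the same bound holds for each term in a decomposition of $X_a$ into independent centred Gaussian processes. In particular it holds for $R_a$.

**(G3)** For a continuous centred Gaussian process $G$ and a Borel set $E$, the Cameron–Martin formula gives
$$P(\|G-f\|\le r)\ge e^{-|f|_G^2/2}P(\|G\|\le r),\qquad P(G\in E)\ge e^{-|f|_G^2}P(G+f\in E)^2.$$
If $E$ is closed, then $\limsup_{v\to\infty} v^{-2}\log P(G/v\in E)\le-\frac12\inf_E|f|_G^2$.

**(G4)** If $Q$ is a centred Gaussian vector in a Hilbert space and its covariance operator has norm $\sigma^2$, then $P(|Q|\ge E|Q|+r)\le e^{-r^2/(2\sigma^2)}$.

## 3. Approximating the local time at all levels

Call a process $Y$ **$a$-admissible** if it is progressively measurable for some filtration $(\mathcal F_s)$ and, whenever $0<s-r\le1$, the conditional law of $Y_s$ given $\mathcal F_r$ is Gaussian with variance at least $(s-r)^{2a}/(2\pi)$. Nothing is assumed about the conditional mean.

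Admissibility is preserved by increasing $a$, by adding a deterministic Borel function, and by subtracting the initial value. It is also preserved by the rescaling $Y\mapsto\tau^{-a}Y(t+\tau\,\cdot)$ for $\tau\le1$.

For the filtration generated by the increments of $W$,
$$\operatorname{Var}(B(s)\mid\mathcal F_r)=\frac{(s-r)^{2H(s)}}{2H(s)\Gamma(H(s)+1/2)^2}\ge\frac{(s-r)^{2H(s)}}{\pi}.\tag{3}$$
So $B$ is $a$-admissible on $I$ for every $a\ge\sup_IH$.

Let $\varphi_\varepsilon(x)=\varepsilon^{-1}(1-|x|/\varepsilon)_+$, where $\varepsilon$ always has the form $2^{-k}$. Put
$$L_Y^\varepsilon(I,x)=\int_I\varphi_\varepsilon(Y_s-x)\,ds.$$

The first lemma handles a supremum over all levels without any bound on the range of $Y$.

**Lemma 5.** Let $Y$ be a measurable process on $[0,T]$. Let $g$ be supported in $[-\varepsilon,\varepsilon]$, with Lipschitz constant at most $5\varepsilon^{-2}$. For $y,d>0$,
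$$P\Big(\sup_{x,\ t\le T}\Big|\int_0^tg(Y_s-x)ds\Big|>y+2d\Big)\le C\Big(1+\frac T{d\varepsilon}\Big)^2\sup_{r,z}P\Big(\sup_{t\in[r,T]}\Big|\int_r^tg(Y_s-Y_r-z)ds\Big|>y\Big).$$

*Proof.* Take a grid in $[-\varepsilon,\varepsilon]$ of mesh at most $d\varepsilon^2/(5T)$, with at most $2+10T/(d\varepsilon)$ points.

Suppose $|\int_0^tg(Y_s-x)ds|>y+2d$. Since $|g|\le5/\varepsilon$, the set $\{r\le t:|Y_r-x|\le\varepsilon\}$ has measure greater than $d\varepsilon/5$. For $r$ in its initial portion of measure $d\varepsilon/5$, we have $|\int_0^rg(Y_s-x)ds|\le d$. If $z$ is the grid point nearest to $x-Y_r$, it follows that $|\int_r^tg(Y_s-Y_r-z)ds|>y$.

Thus the indicator of the event on the right, summed over the grid and integrated over $r\in[0,T]$, is at least $d\varepsilon/5$. Apply Markov's inequality. ∎

**Proposition 6.** There are $\gamma,\varepsilon_0>0$, depending only on $\nu$, with the following property. Every $\nu$-admissible process $Y$ on $[0,T]$, $T\ge1$, has a jointly continuous local time, and for $\varepsilon\le\varepsilon_0$,
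$$P\Big(\sup_{x,\ t\le T}|L_Y([0,t],x)-L_Y^\varepsilon([0,t],x)|>\varepsilon^\gamma T\Big)\le\exp(-\varepsilon^{-\gamma}T).$$

*Proof.* Choose $0<\gamma\le1/8$ with $\nu(1+8\gamma)<1$. Let $g=\varphi_\varepsilon-\varphi_{\varepsilon/2}$, so that $\int g=0$ and $\int|g|\le2$. If $\zeta$ is Gaussian with variance $\sigma^2$ and any mean, then
$$E|g(\zeta)|\le C\sigma^{-1},\qquad|Eg(\zeta)|\le C\min(\sigma^{-1},\varepsilon\sigma^{-2})\le C\varepsilon^{8\gamma}\sigma^{-1-8\gamma}.$$

Let $\xi$ be $\mathcal F_u$-measurable and $u'\le u+1$. Put $A_v=\int_u^vg(Y_s-\xi)ds$ for $v\in[u,u']$. Conditioning at the earlier of the two time variables gives
$$E[(A_{u'}-A_v)^2\mid\mathcal F_v]\le C\varepsilon^{8\gamma}\iint_{v<s<s'<u'}(s-v)^{-\nu}(s'-s)^{-\nu(1+8\gamma)}ds\,ds'\le b^2,$$
where $b=C\varepsilon^{4\gamma}$.

We now use the John–Nirenberg argument (compare [7, Appendix B]). Take a finite time grid between whose consecutive points $A$ varies by at most $b$. For grid-valued stopping times $\tau\le\tau'$, the last display gives $E[|A_{\tau'}-A_\tau|\mid\mathcal F_\tau]\le2b$. Hence each successive displacement of size at least $4b$ along the grid occurs with conditional probability at most $1/2$, and it has size at most $5b$. Therefore $P(\sup|A|>5bk\mid\mathcal F_u)\le2^{-k}$, and so
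$$E[\exp(c\varepsilon^{-4\gamma}\sup|A|)\mid\mathcal F_u]\le2.$$
Iterating over at most $2T$ blocks,
$$E\exp\Big(c\varepsilon^{-4\gamma}\sup_{t\in[r,T]}\Big|\int_r^tg(Y_s-Y_r-z)ds\Big|\Big)\le4^T.$$

Lemma 5 with $y=d=\varepsilon^{2\gamma}T$ now gives
$$P\Big(\sup_{x,t}|L_Y^\varepsilon-L_Y^{\varepsilon/2}|>3\varepsilon^{2\gamma}T\Big)\le C\varepsilon^{-2-4\gamma}\,4^T\exp(-c\varepsilon^{-2\gamma}T).$$
Sum over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. This shows that the continuous functions $L_Y^\varepsilon([0,t],x)$ converge uniformly almost surely, with the stated bound. Integrating against continuous test functions of compact support identifies the limit as the local time. ∎

This proves the first assertion of Theorem 1. We record two further consequences.

Let $Y$ and $Z$ be $a$-admissible on $[0,1]$, possibly for different filtrations, with $a\le\nu$. For $N\ge1$, apply Proposition 6 to $\hat Y=N^aY(\cdot/N)$ and to $\hat Z=N^aZ(\cdot/N)$ on $[0,N]$. On that interval,
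$$L_{\hat Y}([0,N],N^ax)=N^{1-a}L_Y(x),\qquad L^\varepsilon_{\hat Y}\le N/\varepsilon,\qquad|L^\varepsilon_{\hat Y}-L^\varepsilon_{\hat Z}|\le\varepsilon^{-2}N^{1+a}\|Y-Z\|.$$
We obtain
$$P(L_Y^*>CN^a)\le e^{-2N},\tag{4}$$
$$P\Big(\sup_x|L_Y(x)-L_Z(x)|>2\varepsilon^\gamma N^a+\varepsilon^{-2}N^{2a}\|Y-Z\|\Big)\le2\exp(-\varepsilon^{-\gamma}N).\tag{5}$$

## 4. Upper bounds with the exact constant

Let $\Delta_m(T)=\{0=s_0<s_1<\dots<s_m<T\}$. For $\mathbf b\in[\mu,\nu]^m$, let $D(\mathbf s,\mathbf b)$ be the density at $0$ of $(R_{b_j}(s_j))_{j\le m}$. Write $D(\mathbf s,a)$ when all $b_j=a$. The function $D$ is continuous in $\mathbf b$, and successive conditioning as in (3) gives
$$D(\mathbf s,\mathbf b)\le\prod_j(s_j-s_{j-1})^{-b_j}.\tag{6}$$
The standard moment formula for local times [5, Proposition 3.1] gives
$$E\exp\big(pL_{R_a}([0,T],0)\big)=\sum_{m\ge0}p^m\int_{\Delta_m(T)}D(\mathbf s,a)\,d\mathbf s.\tag{7}$$
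By (1), scaling and Laplace's method, for $p>0$,
$$\lim_{T\to\infty}\frac1T\log E\exp\big(pL_{R_a}([0,T],0)\big)=\sup_{y\ge0}\Big(py-\big(y/\kappa(a)\big)^{1/a}\Big)=\frac{1-a}a\big(a\kappa(a)p\big)^{1/(1-a)}.\tag{8}$$
For constant index, (6)–(8) also hold with $X_a$ in place of $R_a$.

**Lemma 7.** The function $\kappa$ is continuous.

*Proof.* We use sub- and supermultiplicativity, as in [5]. Let
$$r_m(a)=\int_{\Delta_m(\infty)}e^{-s_m}D(\mathbf s,a)\,d\mathbf s,$$
and let $x_m(a)$ be the same quantity for $X_a$. Both are continuous in $a$, by (6) and dominated convergence.

The conditional covariance of $(R_a(s_{m+j}))_j$ given the first $m$ values dominates its conditional covariance given $\mathcal F_{s_m}$. The latter is the covariance of $(R_a(s_{m+j}-s_m))_j$. Hence $r_{m+n}\le r_mr_n$. Fischer's determinant inequality and stationarity of increments give $x_{m+n}\ge x_mx_n$.

Integrate (7) against $e^{-T}dT$ and use (8). This shows that $\sum r_mp^m$ and $\sum x_mp^m$ both have radius of convergence $1/(\kappa(a)a^a(1-a)^{1-a})$. By Fekete's lemma,
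$$\kappa(a)a^a(1-a)^{1-a}=\inf_mr_m(a)^{1/m}=\sup_mx_m(a)^{1/m}.$$
So $\kappa$ is both upper and lower semicontinuous. ∎

**Proposition 8.** For each $\eta>0$ there is $N_0=N_0(\eta,\mu,\nu)$ such that
$$P\big(L_B^*(I)>(1+\eta)\kappa(a)h^{1-a}N^a\big)\le e^{-N}$$
for every Borel $H$, every $I=[t,t+h]$ with $h\le1$, every $a\in[\sup_IH,\nu]$ and every $N\ge N_0$.

*Proof.* Put $\tau=h/N$ and $Y_s=\tau^{-a}B(t+\tau s)$ for $s\in[0,N]$. Then $Y$ is $a$-admissible, and the event in question is $\{L_Y^*([0,N])>(1+\eta)\kappa(a)N\}$. Let $p(a)=1/(a\kappa(a))$. For this value of $p$, the limit (8) equals $1/a-1$.

Given $\mathcal F_u$, the vector $(Y_{u+s_j})_j$ is Gaussian with the covariance of $(\tau^{b_j-a}R_{b_j}(s_j))_j$, where $b_j=H(t+\tau(u+s_j))\le a$. Its conditional density is therefore at most $N^{-\sum_j(a-b_j)}D(\mathbf s,\mathbf b)$. So for $\mathcal F_u$-measurable $\xi$ and $u'\le u+T$,
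$$E\big[e^{p(a)L_Y^\varepsilon([u,u'],\xi)}\mid\mathcal F_u\big]\le\Sigma(a,N,T):=\sum_{m\ge0}p(a)^m\int_{\Delta_m(T)}\sup_{\mathbf b\in[\mu,a]^m}N^{-\sum_j(a-b_j)}D(\mathbf s,\mathbf b)\,d\mathbf s.$$

Fix $T\ge1$, and let $a\to a_0$ and $N\to\infty$. The supremum tends to $D(\mathbf s,a_0)$. By (6) it is at most $T^m\prod_j(s_j-s_{j-1})^{-\nu}$, whose integral has the form $C_T^m/\Gamma(1+m(1-\nu))$. Dominated convergence, Lemma 7 and (7) give
$$\Sigma(a,N,T)\to E\exp\big(p(a_0)L_{R_{a_0}}([0,T],0)\big).$$

By (8) and compactness of $[\mu,\nu]$, there are $T_0$ and $N_0$ such that each $a$ has some $T\in[1,T_0]$ with
$$\Sigma(a,N,T)\le\exp\big((1/a-1+\eta/8)T\big)\qquad(N\ge N_0).$$
Iterating over blocks of length $T$, we get, for all $r,z,\varepsilon$,
$$E\exp\big(p(a)L_Y^\varepsilon([r,N],Y_r+z)\big)\le C\exp\big((1/a-1+\eta/8)N\big).$$
Markov's inequality yields
$$P\big(L_Y^\varepsilon([r,N],Y_r+z)>(1+\eta/4)\kappa(a)N\big)\le Ce^{-(1+\eta/8)N}.$$

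Fix $\varepsilon\le\varepsilon_0$ with $\varepsilon^\gamma\le\frac12$ and $\varepsilon^\gamma\le\frac\eta4\min_{[\mu,\nu]}\kappa$. Apply Lemma 5 with $g=\varphi_\varepsilon$ and $d=\eta\kappa(a)N/4$, and then Proposition 6. The probability in question is at most $Ce^{-(1+\eta/8)N}+e^{-2N}$, with $C=C(\eta,\mu,\nu)$. This is at most $e^{-N}$ for large $N$. ∎

In the next two proofs, $1<q<\sqrt2$, $\eta=q-1$ and $h_k=q^{-k}$.

**Proof of Theorem 1(i).** Apply Proposition 8 to $[t,t+h_k]$, with $a_k=\sup_{[t,t+h_k]}H$ and $N_k=q\ell(h_k)$. The probabilities are summable. Since $0\le a_k-a=o(1/\log(1/h_k))$,
$$\kappa(a_k)h_k^{1-a_k}N_k^{a_k}\sim\kappa(a)h_k^{1-a}N_k^a.$$
Borel–Cantelli and monotonicity in $h$ bound the limsup by $q^2\kappa(a)$. Let $q\downarrow1$. ∎

**Proof of Theorem 2(i).** There is a family of $O(1/h_k)$ intervals $I\subset J$ of length $qh_k$ such that every $[t,t+h]\subset J$ with $h_{k+1}<h\le h_k$ lies in one of them. For that $I$ we have $|I|\le2h$, so $a_I:=\sup_IH\le\bar H(t,h)$.

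Apply Proposition 8 to all these intervals, with $N=q\log(1/h_k)$. The total probability is $O(h_k^{q-1})$, which is summable. So almost surely, for all small $h$ and all $t$,
$$L_B^*([t,t+h])\le q^3\Psi(a_I,h).$$
Since $\kappa$ is positive and uniformly continuous on $[\mu,\nu]$, we have $\Psi(a,h)\le(1+o(1))\Psi(a',h)$ uniformly in $a\le a'$. Let $q\downarrow1$. ∎

## 5. Matching lower bounds

Fix $a\in[\mu,\nu]$. We localise the noise, in the spirit of [13].

**Lemma 9.** Let $(t_i,h_i,K_i)$ be a countable family with $K_i\ge2$, such that the sets
$$A_i=\{u:h_i/K_i<|u-t_i|<h_iK_i\}$$
are disjoint. On an enlarged probability space there are independent copies $Z_i'$ of $X_a|_{[0,1]}$ such that, for some $c=c(a)>0$ and every $m$,
$$P\big(\|Z^a_{t_i,h_i}-Z_i'\|>K_i^{-c}\big)\le C_mK_i^{-m}.$$

*Proof.* In the stochastic integral defining $Z^a_{t_i,h_i}$, replace the white noise outside $A_i$ by a fresh independent white noise. This defines independent processes $Z_i'$ with the right law.

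Let $G=Z^a_{t_i,h_i}-Z_i'$ and $K=K_i$. Integrating the squared kernel of $X_a(s)$ over $|u|\le1/K$ and $|u|\ge K$ gives
$$EG(s)^2\le C\big(K^{-\min(1,2a)}+K^{2a-2}\big).$$
Also $E(G(s)-G(s'))^2\le C|s-s'|^{2a}$. Taking a geometric mean, $E(G(s)-G(s'))^2\le CK^{-4c}|s-s'|^a$ for some $c>0$. Kolmogorov's criterion gives $E\|G\|^m\le C_mK^{-2cm}$ for every $m$. Markov's inequality finishes the proof. ∎

Put
$$Y_{t,h}(s)=h^{-a}\big(B(t+hs)-B(t)\big),\qquad\omega(t,h)=\sup_{[t,t+h]}|H-a|.$$
Then $L_{Y_{t,h}}(x)=h^{a-1}L_B([t,t+h],B(t)+h^ax)$.

Suppose that $\omega(t,h)\log(1/h)\le1/3$, as will be the case below for small $h$. By (3), both $Y_{t,h}$ and $X_a$ are admissible with index $\min(\nu,a+\omega(t,h))$. So (5) gives, for any copy $Z$ of $X_a$ and $1\le N\le1/h$,
$$P\Big(\sup_x|L_{Y_{t,h}}(x)-L_Z(x)|>4\varepsilon^\gamma N^a+2\varepsilon^{-2}N^{2a}\|Y_{t,h}-Z\|\Big)\le2\exp(-\varepsilon^{-\gamma}N).\tag{9}$$
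If $H(t)=a$, then (G1) gives
$$\|Y_{t,h}-Z^a_{t,h}\|\le\Theta_{t+1}\,h^{-a}\omega(t,h).\tag{10}$$

**Proof of Theorem 1(ii).** By part (i), only the lower bound at level $B(t)$ remains.

Fix $\eta\in(0,1)$. Let $h_n=\exp(-n^{1+\eta})$ and $N_n=\ell(h_n)=(1+\eta)\log n$. For large $n$, Lemma 9 applies to $(t,h_n,n)$ and provides independent copies $Z_n'$. By that lemma, (10) and the hypothesis,
$$\|Y_{t,h_n}-Z_n'\|=o(N_n^{-a})\quad\text{a.s.}$$
Apply (9) and Borel–Cantelli for each small fixed $\varepsilon$, and then let $\varepsilon\to0$. This gives
$$L_{Y_{t,h_n}}(0)-L_{Z_n'}(0)=o(N_n^a)\quad\text{a.s.}$$

By (1), the independent events $\{L_{Z_n'}(0)\ge\kappa(a)((1-\eta)\log n)^a\}$ have probabilities $n^{-1+\eta+o(1)}$. So infinitely many of them occur. The limsup is therefore at least $\kappa(a)\big(\frac{1-\eta}{1+\eta}\big)^a$. Let $\eta\to0$. ∎

**Proof of Theorem 2(ii).** The hypothesis makes $H$ $\mu$-Hölder on $J$. So $\Psi(\bar H(t,h),h)\sim\Psi(H(t),h)$ uniformly in $t$, and part (i) gives the upper bound.

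For the lower bound, let $t_0=\min J$, $a=H(t_0)$ and $\eta\in(0,1/3)$. For large $n$ put
$$h=1/n,\qquad N=\log n,\qquad t_j=t_0+2jn^{\eta-1}\quad(0\le j\le n^{1-2\eta}),\qquad a_j=H(t_j).$$
Then $\omega(t_j,h)=O(n^{-\eta\mu})$. For each $n$, apply Lemma 9 to $(t_j,h,n^\eta)$ to obtain independent copies $Z_j'$.

By (G1) and the hypothesis, almost surely and uniformly in $j$,
$$\|Y_{t_j,h}-h^{a_j-a}Z^{a_j}_{t_j,h}\|\le\Theta_{\max J}\,h^{-a}\sup_{[t_j,t_j+h]}|H-a_j|=o(N^{-a}).$$
Also by (G1),
$$\|h^{a_j-a}Z^{a_j}_{t_j,h}-Z^a_{t_j,h}\|\le Cn^{-\eta\mu}(\log n)\,\Theta^{(n,j)},$$
where each $\Theta^{(n,j)}$ has the law of $\Theta_1$. Since $\Theta_1$ has all moments, $\max_j\Theta^{(n,j)}\le n^{\eta\mu/2}$ eventually.

Together with Lemma 9, these bounds give $\max_j\|Y_{t_j,h}-Z_j'\|=o(N^{-a})$ almost surely. Now (9), a union bound and Borel–Cantelli give
$$\max_j|L_{Y_{t_j,h}}(0)-L_{Z_j'}(0)|=o(N^a)\quad\text{a.s.}$$

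By (1) and independence,
$$P\Big(\max_jL_{Z_j'}(0)<\kappa(a)((1-3\eta)N)^a\Big)\le\exp(-n^{\eta+o(1)}),$$
which is summable. So for every large $n$ there is $j$ with
$$L_B([t_j,t_j+1/n],B(t_j))\ge\big((1-3\eta)^a-o(1)\big)\Psi(a,1/n).$$
Finally, $\Psi(a_j,h')\sim\Psi(a,1/n)$ uniformly in $j$ and in $h'\in[\frac1n,\frac1{n-1}]$. Use monotonicity in $h'$ and let $\eta\to0$. ∎

**Proof of Theorem 1(iii).** For large $k$ let
$$I_k=[t+2^{-k-1},t+2^{-k}],\qquad r_k=(2^{-k}/\log k)^a.$$
On $I_k$, let $H$ move at constant speed from $a$ to $a+r_k$ and back, $M_k$ times. Let $H=a$ elsewhere. For any choice of the integers $M_k$, this $H$ is continuous and satisfies the $O$-condition.

Fix $k$ and $\varepsilon$, and let $M_k\to\infty$. By uniform continuity of $(b,s)\mapsto X_b(s)$, almost surely and uniformly in $x$,
$$L_B^\varepsilon(I_k,x)\longrightarrow\int_{I_k}\frac1{r_k}\int_a^{a+r_k}\varphi_\varepsilon(X_b(s)-x)\,db\,ds\le\frac{|I_k|}{r_k\xi_k}.$$
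Here $\xi_k$ is the minimum of $|\partial_bX_b(s)|$ over $s\in I_k$ and $b\in[a,a+r_k]$. The inequality follows by a change of variable in $b$.

The bound in Proposition 6 does not depend on $M_k$. We can therefore choose first $\varepsilon$ and then $M_k$ so that
$$P\Big(L_B^*(I_k)>\frac{|I_k|}{r_k\xi_k}+2^{-k}\Big)\le k^{-2}.$$
We have $\xi_k\to|\partial_aX_a(t)|$. Borel–Cantelli and summation over the intervals $I_k$ meeting $[t,t+h]$ give
$$\limsup_{h\downarrow0}\frac{L_B^*([t,t+h])}{h^{1-a}\ell(h)^a}\le\frac{C}{|\partial_aX_a(t)|}\quad\text{a.s.}$$
For $t>0$, $\partial_aX_a(t)$ is a nondegenerate Gaussian variable. So the right side is less than $\kappa(a)$ with positive probability. ∎

## 6. Proof of Theorem 3

The process $X_a$ has stationary increments with spectral density $\sigma(\xi)=(2\pi)^{-1}|\xi|^{-2a-1}$. The squared norm $|f|^2_{X_a}$ is the minimum of $\int|g|^2\sigma$ over all representations
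$$f(s)=\int(e^{is\xi}-1)g(\xi)\sigma(\xi)\,d\xi,\qquad s\in[0,1].\tag{11}$$
The function $\iota(s)=s$ has finite norm, because it is the restriction of a smooth compactly supported function.

### 6.1. The case $a<1/2$

We have $\iota\in F$, and every $f\in F$ has range of length at least $1$. Hence $0<\Lambda(a)<\infty$. The set $F$ is closed, and $L^*_{X_a}\le1/v$ if and only if $X_a/v\in F$. So (G3) gives the upper bound on the probability.

For the lower bound, fix $f\in F$ of finite norm, $\delta\in(0,1/10)$, and $q$ with $1/(1-a)<q<2$. Put
$$M=\lceil v^q\rceil,\qquad m=\frac{M^{1-a}}{4v}.$$
Then $M=o(v^2)$, and $m\ge M^c$ for large $v$.

*Step 1: splitting off a process with finite range of dependence.* Let $S(s)=W'(s)-W'(s-1)$ for a two-sided Brownian motion $W'$, and let $U(s)=\frac14M^{-a}S(Ms)$. The spectral density of $U$ is $\sigma(\xi)\rho(\xi/M)$, where
$$\rho(\xi)=\tfrac14\sin^2(\xi/2)|\xi|^{2a-1}\le\tfrac14,\qquad\rho(\xi)\to0\ \text{ as }\xi\to0.$$
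Hence $X_a\overset d=U-U(0)+V$. Here $V$ is an independent centred Gaussian process with stationary increments, with $V(0)=0$ and spectral density $\sigma(\xi)(1-\rho(\xi/M))$.

For the minimising $g$ in (11), dominated convergence gives
$$|f|_V^2\le\int\frac{|g(\xi)|^2\sigma(\xi)}{1-\rho(\xi/M)}\,d\xi\longrightarrow|f|_{X_a}^2.$$
By (G2), (G3) and $M=o(v^2)$,
$$P\big(\|V-vf\|\le\delta M^{-a}\big)\ge\exp\big(-(1+o(1))\tfrac12v^2|f|_{X_a}^2\big).\tag{12}$$

*Step 2: one level, conditionally on $V$.* Fix a path $V$ in the event in (12). On $[0,M]$ let
$$Y_s=4M^a(U+V)(s/M)=S(s)+w(s).$$
The function $w$ is within $4\delta$ of $w_0(s)=4M^avf(s/M)$. Since $f\in F$, the occupation measure of $w_0$ is at most $m$ times Lebesgue measure.

Take the largest $\varepsilon$ with $\varepsilon^\gamma M\le1$. Then $\varepsilon\le\delta$ for large $v$. Fix $x$ and put $A_j=L_Y^\varepsilon([j,j+1],x)$ for $0\le j<M$. With $\phi$ the standard normal density,
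$$\sum_jEA_j=\int_0^M(\varphi_\varepsilon*\phi)(w(s)-x)\,ds\le m\int_{\mathbb R}\sup_{|z|\le5\delta}\phi(y+z)\,dy\le(1+4\delta)m.$$

For $0<s-r\le1$, the conditional density of $Y_s$ given the noise up to time $r$ is at most $(2\pi(s-r))^{-1/2}$. Moreover $\int_0^1(2\pi u)^{-1/2}du<1$. Expanding $A_j^k$ over ordered times therefore gives $EA_j^k\le k!\,EA_j$. Hence
$$Ee^{2\delta A_j}\le\exp\Big(\frac{2\delta}{1-2\delta}EA_j\Big).$$
The $A_j$ with even $j$ are independent, and so are those with odd $j$. By Cauchy–Schwarz,
$$E\exp\Big(\delta\sum_jA_j\Big)\le\exp\Big(\frac{\delta(1+4\delta)}{1-2\delta}m\Big).$$
Since $(1+4\delta)/(1-2\delta)\le1+8\delta$, it follows that
$$P\big(L_Y^\varepsilon([0,M],x)>(1+10\delta)m\big)\le e^{-\delta^2m}.$$

*Step 3: all levels.* The function $L_Y^\varepsilon([0,M],\cdot)$ has Lipschitz constant at most $M\varepsilon^{-2}$. Since $\sup|w|=O(M)$, it vanishes outside $[-M^2,M^2]$ with probability tending to $1$. A net of mesh $\varepsilon^2/M$ in that interval has polynomially many points in $M$.

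Take a union bound over the net, and apply Proposition 6 (with $\nu=1/2$) to the $\frac12$-admissible process $Y$. With probability tending to $1$, uniformly in the fixed path $V$,
$$L_Y^*([0,M])\le(1+10\delta)m+2\le(1+11\delta)m.$$
By scaling, this says that $L^*_{U+V}\le(1+11\delta)/v$.

Subtracting $U(0)$ does not change $L^*$. So (12) gives
$$P\big(L^*_{X_a}\le(1+11\delta)/v\big)\ge\exp\big(-(1+o(1))\tfrac12v^2|f|_{X_a}^2\big).$$
Replace $v$ by $(1+11\delta)v$, let $\delta\to0$, and take the infimum over $f$. This proves (i). ∎

### 6.2. The case $a>1/2$: lower bound on the probability

By the Lévy modulus of continuity of fBm, there is $C_0$ such that, with probability at least $3/4$,
$$|X_a(s)-X_a(r)|\le C_0|s-r|^a\sqrt{\log(e/|s-r|)}\qquad(r,s\in[0,1]).$$
For large $u$, let $Y=X_a+u\iota$ and define $\tau$ by $\tau^{1-a}=C_1\sqrt{\log u}/u$. If $C_1$ is large enough, then on the event above $|X_a(s)-X_a(r)|<u|s-r|$ whenever $|s-r|\ge\tau$.

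Every level set of $Y$ then has diameter less than $\tau$. So it lies in one of $O(1/\tau)$ fixed intervals $I$ of length $2\tau$. Since the local time at a level is carried by the level set, $L_Y^*=\max_IL_Y^*(I)$.

The process $Y$ is $a$-admissible. Apply (4) to each rescaled interval, with $N=\log(1/\tau)$. Outside an event of probability $O(\tau)$, we get $\max_IL_Y^*(I)\le C\tau^{1-a}(\log(1/\tau))^a$. Thus for large $u$,
$$P\big(L_Y^*\le C(\log u)^{a+1/2}/u\big)\ge\tfrac12.$$
By the second inequality in (G3), the same event for $X_a$ has probability at least $\frac14\exp(-u^2|\iota|^2_{X_a})$. Taking $u=C'v(\log v)^{a+1/2}$ with $C'$ large gives
$$P(L^*_{X_a}\le1/v)\ge\exp\big(-Cv^2(\log v)^{2a+1}\big).$$

### 6.3. The case $a>1/2$: upper bound on the probability

Work on $[0,n]$ and put $N=\delta\log n$, with $\delta$ chosen below. For $0\le j<n$ write
$$X_a(j+s)-X_a(j)=R^{(j)}(s)+Q_j(s),\qquad s\in[0,1].$$
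Here $R^{(j)}$ is the contribution of the noise after time $j$. It is a copy of $R_a$ independent of $\mathcal F_j$. The process $Q_j$ is $\mathcal F_j$-measurable and smooth on $(0,1]$. Set
$$\rho_j^2=\int_{1/4}^1\big(Q_j'(s)^2+Q_j''(s)^2\big)ds,$$
and call $j$ *good* if $\rho_j^2\le N$.

*A good block can produce a large local time.* Let $\chi$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Put $g_j=\chi\cdot(Q_j-Q_j(\frac14))$.

The Riemann–Liouville integrals $\mathcal I^\alpha$, $\alpha>0$, are bounded on $L^2[0,1]$, and $g_j=\mathcal I^{a+1/2}(\mathcal I^{3/2-a}g_j'')$. Hence
$$|g_j|_{R_a}\le\|\mathcal I^{3/2-a}g_j''\|_{L^2}\le C\rho_j.$$

Let $E_j=\{\|R^{(j)}+g_j\|\le N^{-a}\}$, which belongs to $\mathcal F_{j+1}$. On $E_j$, the process $X_a$ stays in an interval of length $2N^{-a}$ during $[j+\frac12,j+1]$. So $L^*_{X_a}([0,n])\ge N^a/4$ on $E_j$.

By (G2) and (G3), $P(E_j\mid\mathcal F_j)\ge p_n:=e^{-C_2N}$ when $j$ is good. Here $C_2$ depends only on $a$. Choose $\delta=(a-\frac12)/C_2$, so that $p_n=n^{1/2-a}$. The products
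$$\prod_{j<k}\mathbf 1_{E_j^c}\,(1-p_n)^{-\mathbf 1\{j\text{ good}\}}$$
form a supermartingale. Therefore
$$P(\text{at least }n/2\text{ blocks are good and no }E_j\text{ occurs})\le\exp\big(-\tfrac12n^{3/2-a}\big).\tag{13}$$

*Most blocks are good.* For $s\in[\frac14,1]$, the kernels of $Q_j'(s)$ and $Q_j''(s)$ are bounded by $C(1+j-u)^{a-3/2}\mathbf 1_{u<j}$. Since $a>1/2$, every covariance between these derivatives in blocks $i$ and $j$ is bounded in absolute value by
$$C\int_0^\infty u^{a-3/2}(1+|i-j|+u)^{a-3/2}du\le C(1+|i-j|)^{2a-2}.$$

Consider the Gaussian vector $Q=(Q_j',Q_j'')_{j<n}$ in $L^2[\frac14,1]^{2n}$. We have $E|Q|^2\le Cn$. By Schur's test, its covariance operator has norm at most $Cn^{2a-1}$.

If fewer than $n/2$ blocks are good, then $|Q|^2\ge nN/2$. For large $n$, (G4) bounds the probability of this by $\exp(-cNn^{2-2a})$.

Since $3/2-a>2-2a$, this bound dominates (13). Rescaling $[0,n]$ to $[0,1]$ gives
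$$P\big(L^*_{X_a}<\tfrac14N^an^{a-1}\big)\le2\exp(-cNn^{2-2a}).$$
Take the largest $n$ with $\frac14N^an^{a-1}>1/v$. Then $n^{1-a}\asymp v(\log v)^a$, so $Nn^{2-2a}\asymp v^2(\log v)^{2a+1}$. This proves (ii). ∎

## 7. Proof of Theorem 4

By Theorem 3 and (2), there are $0<c_-\le c_+<\infty$ such that, for each $y>0$ and as $h\downarrow0$,
$$\big(c_-y^{-2}+o(1)\big)\ell(h)\le-\log P\big(L^*_{X_a}\le y\psi(h)\big)\le\big(c_+y^{-2}+o(1)\big)\ell(h).\tag{14}$$
For $a\le1/2$ we may take $c_-=c_+=\Lambda(a)$.

*Reduction to fBm.* Let $h_n=q^{-n}$ with $q>1$. By (10), $\|Y_{t,h_n}-Z^a_{t,h_n}\|=O(n^{-\beta})$ almost surely. Apply (9) with $N=1$ and $\varepsilon\asymp n^{-\beta/3}$. The exceptional probabilities are summable, so
$$L^*_{Y_{t,h_n}}-L^*_{Z^a_{t,h_n}}=O(n^{-c})=o(\psi(h_n))\quad\text{a.s.}$$
Use monotonicity of local time in the interval, and let $q\downarrow1$. The liminf in the theorem then equals
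$$\lambda:=\liminf_{h\downarrow0}L^*_{Z^a_{t,h}}/\psi(h)\quad\text{a.s.}$$

*Lower bound.* If $y^2<c_-$, then by (14) the probabilities $P(L^*_{X_a}\le y\psi(q^{-n}))$ are summable. Borel–Cantelli, monotonicity and $q\downarrow1$ give $\lambda\ge\sqrt{c_-}$.

*Upper bound.* Take $h_n=\exp(-n^{1+\eta})$ and the independent copies $Z_n'$ from the proof of Theorem 1(ii). By Lemma 9 and (10), $\|Y_{t,h_n}-Z_n'\|$ is almost surely bounded, for large $n$, by a fixed negative power of $n$. As above, (9) gives
$$L^*_{Y_{t,h_n}}-L^*_{Z_n'}=o(\psi(h_n))\quad\text{a.s.}$$
If $y^2>(1+\eta)c_+$, then by (14) the probabilities of the independent events $\{L^*_{Z_n'}\le y\psi(h_n)\}$ have infinite sum. Hence $\lambda\le y$. Letting $\eta\to0$ gives $\lambda\le\sqrt{c_+}$.

*Constancy.* Since $\psi(rh)\sim\psi(h)$ for each fixed $r>0$, the variable $\lambda$ is a shift-invariant functional of the stationary Gaussian process
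$$s\mapsto e^{-as}\big(X_a(t+e^s)-X_a(t)\big).$$
Its covariance tends to zero, so it is ergodic. Its law depends only on $a$. Thus $\lambda$ is almost surely a constant $\lambda(a)\in[\sqrt{c_-},\sqrt{c_+}]$. ∎
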